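\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\rev}{\rightleftarrows}
\newcommand{\der}{\leftrightarrow}
\newcommand{\n}[1]{\mathsf{#1}}

\title{Finite Complete Sets of Behaviour-Preserving\\ Reconfigurations for Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing a subnet of a Petri net by a weakly bisimilar open net preserves the behaviour of the whole. We show that finitely many such replacement rules are complete for bounded nets. Once we fix the alphabet and a bound on the arity of transitions and on the initial tokens per place, there is a finite set of rules by which two bounded nets can be transformed into each other exactly when they are weakly bisimilar. No structural restriction, induction principle or global side condition is involved. The result is an instance of an analogue of Higman's embedding theorem. For open nets with a fixed number of counters, untouched by silent transitions, a set of equivalences follows from finitely many sound rules if and only if it is contained in a recursively enumerable set of valid equivalences. Hence a decidable class of such nets has a finite complete set of rules precisely when bisimilarity is decidable on it. We also show that rules with finitely many internal states never suffice, even for simple cycles.
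\end{abstract}

\section*{Introduction}

Local transformation is one of the oldest ways of reasoning about Petri nets. A small pattern is recognised in a net and replaced by another one, and a general theorem guarantees that the properties of interest are unaffected. Many catalogues of such rules exist, and some are complete for structurally restricted classes, notably for free-choice nets. Section~\ref{se:conclusion} discusses this literature.

Baldan, Corradini, Ehrig, Heckel and K\"onig~\cite{BCEHK} gave a uniform account of why such rules are correct. They regard the two sides of a rule as \emph{open nets}, in which the environment may add and remove tokens at designated places, and they prove that bisimilarity is a congruence for the gluing of open nets. Every rule with bisimilar sides is therefore sound in every context.

This leaves the question of completeness. If two systems have the same behaviour, can one be reconfigured into the other by rules from a fixed finite stock? There are two reasons to expect that it cannot. Firstly, bisimilarity of Petri nets is undecidable~\cite{Jan95}, which excludes a complete stock for all nets. Secondly, the algebra of finite-state behaviours has no finite equational basis~\cite{Red,Con,Sew}. Intuitively, bisimilarity is established by coinduction over a whole state space, whereas a rule sees only a fragment of bounded size.

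We show that the second obstacle disappears for Petri nets. Weak bisimilarity of bounded nets is generated by finitely many behaviour-preserving rules (Theorem~\ref{th:basis}). The set of rules depends on the alphabet and on the \emph{width} of the nets, that is, the arity of their transitions and the initial number of tokens per place. It does not depend on the size of the nets or on the bounds of their places.

For nets with a fixed number of counters, which silent transitions do not touch, we show that the first obstacle is the only one. Any sound, effectively enumerable collection of equivalences, such as the collection of those provable in set theory, follows from finitely many local rules (Theorem~\ref{th:higman}).

The proof has three parts. In Section~\ref{se:exchange} we show that local rules can replace a small component even when arbitrarily many transitions synchronise with it. In Section~\ref{se:graphs} we use this to turn a net into its control graph. In Section~\ref{se:complete} we construct a single pair of components which interpret the two members of any equivalence in the given collection. The interpreters have unbounded places, and they work correctly only if the context resolves their zero tests truthfully. They are nevertheless bisimilar in all contexts, because a false test allows each of them to copy the marking of the other.

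In Section~\ref{se:finitary} we prove that unbounded places cannot be avoided in the rules, even if one only wants to compare finite cycles.

Apart from the congruence results of~\cite{BCEHK}, the proofs of the three theorems use only elementary facts about register machines and Dickson's lemma.

\section{Open Nets and Reconfiguration Rules}
\label{se:nets}

We write $S^\oplus$ for the set of finite multisets over $S$, with sum $\oplus$, difference $\ominus$, pointwise order $\le$ and empty multiset $0$. The cardinality of a multiset $u$ is $|u|$. We fix a finite set $\Lambda$ of labels, consisting of the silent label $\tau$ and at least one visible label.

\begin{defi}[open net]
An \emph{open net}, or simply a \emph{net}, consists of a finite set $S$ of places, a finite set of transitions, an initial marking $\hat u\in S^\oplus$, and sets $O^+,O^-\subseteq S$ of \emph{input open} and \emph{output open} places. A transition with pre-set $u\in S^\oplus$, label $a\in\Lambda$ and post-set $v\in S^\oplus$ is written $u\tr{a}v$.

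A place is \emph{open} if it is in $O^+\cup O^-$, \emph{fully open} if it is in $O^+\cap O^-$, and \emph{closed} if it is not open. The \emph{interface} of the net consists of $O^+$, $O^-$ and the restriction of $\hat u$ to the open places. A net without open places is \emph{closed}.
\end{defi}

We abbreviate the two transitions $u\tr\tau v$ and $v\tr\tau u$ by $u\rev v$. The \emph{width} of a net is the largest cardinality of a pre-set or post-set, or the largest initial number of tokens in a place if that is greater. Its \emph{size} is the number of places and transitions plus the cardinalities of $\hat u$ and of all pre- and post-sets.

The states of a net are its markings. For every marking $w$, a transition $u\tr a v$ gives the move $w\oplus u\tr a w\oplus v$. In addition there are visible \emph{events} $w\tr{+_s}w\oplus s$ for $s\in O^+$ and $w\oplus s\tr{-_s}w$ for $s\in O^-$. A net is \emph{bounded} if it has finitely many reachable markings. We write $\mu\Rightarrow\nu$ if $\nu$ is reachable from $\mu$ by silent moves.

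Weak bisimilarity of these transition systems is denoted by $\approx$. Strong bisimilarity, which treats $\tau$ like any other label, is denoted by $\sim$. For nets, $Z\approx Z'$ means that they have the same interface and weakly bisimilar initial markings, and likewise for $\sim$. Thus $\approx$ is the weak firing bisimilarity of~\cite{BCEHK} for the identity correspondence. We shall use the following immediate property:
\begin{equation}\label{eq:sandwich}
\text{if }\mu\Rightarrow\mu'\approx\nu\text{ and }\nu\Rightarrow\nu'\approx\mu,\text{ then }\mu\approx\nu .
\end{equation}

\begin{defi}[rules and their application]
A \emph{rule} is a pair $(L,R)$ of nets with the same interface. It is \emph{behaviour preserving} if $L\approx R$.

An \emph{occurrence} of $L$ in $Z$ is a copy of $L$ inside $Z$, with the same pre-sets, post-sets, labels and initial tokens, which satisfies two conditions.
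\begin{itemize}
\item If a place of the copy is input open in $Z$, or receives tokens from a transition outside the copy, then it is input open in $L$.
\item If it is output open in $Z$, or gives tokens to a transition outside the copy, then it is output open in $L$.
\end{itemize}
Applying the rule deletes the transitions and closed places of $L$ and inserts fresh copies of those of $R$. The interface of $Z$ is unchanged. Rules may be applied in both directions.
\end{defi}

\begin{prop}[soundness \cite{BCEHK}]\label{pr:sound}
If $Z'$ is obtained from $Z$ by a behaviour-preserving rule, then $Z\approx Z'$.
\end{prop}

\begin{proof}
In $Z$ and $Z'$, open the interface places of the rule exactly as they are open in $L$. The resulting nets are obtained by gluing $L$ and $R$, respectively, to a common net along these places. They are weakly bisimilar, because $\approx$ is a congruence for this composition~\cite[Theorems~4.5 and~6.3]{BCEHK}. Closing corresponding places in bisimilar nets preserves bisimilarity~\cite[Proposition~5.1]{BCEHK}.
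\end{proof}

An application is therefore a double-pushout step in the sense of~\cite{BCEHK}, followed by the closing of places. We need the closing operation. Without it, the transitions feeding a closed place could be changed only by a rule which contains all of them.

\begin{defi}[finite derivability]
We write $Z\der_c Z'$ if $Z$ can be transformed into $Z'$, up to renaming of closed places and transitions, by a finite sequence of behaviour-preserving rules whose sides have size at most $c$. A set of pairs of nets is \emph{finitely derivable} if it is contained in $\der_c$ for some $c$.
\end{defi}

Up to renaming there are finitely many rules of each size. So a set of pairs is finitely derivable exactly when a single finite set of behaviour-preserving rules derives all its members. Finite unions of finitely derivable sets are finitely derivable.

As a first example, suppose that some transitions fire in sequence from $u$ to $v$, and that their visible labels form the word $a$ (the empty word if $a=\tau$). We then call $u\tr a v$ a \emph{shortcut} for them. Adding or removing it is a behaviour-preserving rule, whose sides consist of the transitions involved, with all their places fully open. A silent loop is a shortcut for the empty sequence. A second copy of a transition is a shortcut for the first, so we shall disregard multiplicities of transitions.

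\section{Exchanging Components}
\label{se:exchange}

A rule can delete a place only if it contains all the transitions adjacent to that place. In this section we overcome this restriction.

\begin{defi}[component, host, product]
Let $\Gamma$ be a finite set of \emph{signals}. A \emph{component} is a net labelled over $\Gamma\cup\{\tau\}$, with the signals visible. A \emph{host} is a net labelled over $\Lambda$ in which some transitions also carry a signal.

The \emph{product} $D\otimes X$ of a host and a component has the places of both, with their tokens and their open status. Its transitions are the transitions of $D$ without a signal, the silent transitions of $X$, and a transition
\[
u\oplus x\tr a v\oplus x'
\]
for each transition $u\tr a v$ of $D$ with signal $\gamma$ and each transition $x\tr\gamma x'$ of $X$.
\end{defi}

\begin{defi}[exchange]
An \emph{exchange} is a pair $(D\otimes X,D\otimes Y)$ with $X\approx Y$. It has \emph{size at most $b$} if $X$ and $Y$ have size at most $b$, there are at most $b$ signals, and no place of $D$ initially holds more than $b$ tokens.
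\end{defi}

The number of transitions of the host and their arity are unrestricted. We deal with these two difficulties in turn.

\begin{lem}[narrow hosts]\label{le:narrow}
For every $b$, the exchanges of size at most $b$ whose host has width at most $b$ form a finitely derivable set.
\end{lem}

\begin{proof}
Suppose that $D$ has two transitions $t_j\colon u_j\tr a v_j$, $j\in\{1,2\}$, with the same label $a$ and the same signal $\gamma$. Let $D'$ have fresh closed places $\n{lock},\n{req},\n{ack},p_1,p_2$, with one token in $\n{lock}$, and let it have the following transitions instead of $t_1,t_2$:
\[
u_j\oplus\n{lock}\rev\n{req}\oplus p_j,\qquad
\n{req}\tr a\n{ack},\qquad
\n{ack}\oplus p_j\tr\tau v_j\oplus\n{lock}.
\]
Only $\n{req}\tr a\n{ack}$ carries a signal, namely $\gamma$.

The passage from $D\otimes X$ to $D'\otimes X$ is an application of a rule $(L,R)$ of size bounded in terms of $b$. Its interface consists of the places of $X$ and of the $u_j,v_j$, all fully open. The transitions of $L$ are those arising from $t_1,t_2$, and the transitions of $R$ are those arising from the display.

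A reachable marking of $R$ has one of the following forms, where $w$ lies on the interface. We map it to a marking of $L$ by
\[
h(w\oplus\n{lock})=w,\qquad
h(w\oplus\n{req}\oplus p_j)=w\oplus u_j,\qquad
h(w\oplus\n{ack}\oplus p_j)=w\oplus v_j .
\]
The new transitions without a signal do not change the image under $h$. Every other move of $R$ is mapped to a move of $L$ with the same label. Conversely, $\mu\Rightarrow h(\mu)\oplus\n{lock}$, and from this marking $R$ can reproduce every move of $L$ at $h(\mu)$. So the graph of $h$ is a weak bisimulation.

The operation decreases the number of transitions with a signal, and these still have width at most $b$. By repeating it we reach a host $D^*$ with at most $|\Lambda|\cdot b$ such transitions. This host does not depend on $X$, so it remains to relate $D^*\otimes X$ and $D^*\otimes Y$.

One further rule does this. Its left-hand side has the places of $X$, open as in $X$, and the places adjacent to the signalled transitions of $D^*$, fully open. Its transitions are all those of $D^*\otimes X$ which involve a transition of $X$. The right-hand side is formed in the same way from $Y$. Both have bounded size. The pairs $(w\oplus x,w\oplus y)$, with $w$ on the host places and $x\approx y$, form a weak bisimulation. Indeed, a product transition is answered by using the same host transition together with the answer of the other component.
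\end{proof}

Transitions of large arity cannot occur in small rules at all, so we represent them by small ones.

\begin{defi}[implementation]
An \emph{abbreviation} is a fresh, closed, empty place $g$ together with transitions $g\rev s\oplus s'$, where $s,s'$ are places already present. Its \emph{value} is $\n{val}(g)=\n{val}(s)\oplus\n{val}(s')$. An original place is its own value, and $\n{val}$ extends additively to multisets.

An \emph{implementation} of $Z$ consists of the places of $Z$, a finite sequence of abbreviations, and some \emph{main} transitions. We require that applying $\n{val}$ to the main transitions gives exactly the transitions of $Z$.
\end{defi}

Every net implements itself. Every net also has an implementation whose pre- and post-sets have at most two elements.

\begin{lem}[changing the implementation]\label{le:impl}
For every $k$, the pairs of implementations of a common net which both have width at most $k$ form a finitely derivable set.
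\end{lem}

\begin{proof}
Adding an abbreviation is a behaviour-preserving rule of bounded size: with $s,s'$ fully open, replacing $g$ by $s\oplus s'$ is a weak bisimulation. We transform both implementations into the same net, using only this rule and shortcuts of bounded size.

First add the abbreviations of the other implementation. Next, order the original places, and let $M$ bound the cardinalities of the values of all abbreviations, pre-sets and post-sets. Put $[0]=0$ and $[s]=s$. For each multiset $u$ of original places with $2\le|u|\le M$, add an abbreviation $[u]\rev[u\ominus s]\oplus s$, where $s$ is the largest place in $u$.

We now add three families of silent transitions as shortcuts, for multisets of cardinality up to $M$.
\begin{enumerate}
\item $[u]\oplus s\rev[u\oplus s]$, by induction on $|u|$. If $s$ is largest in $u\oplus s$, there is nothing to add. Otherwise let $s'$ be largest in $u$ and use
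\[
[u]\oplus s\rev[u\ominus s']\oplus s'\oplus s\rev[(u\ominus s')\oplus s]\oplus s'\rev[u\oplus s].
\]
\item $[u]\oplus[v]\rev[u\oplus v]$, by induction on $|v|$. For $s$ in $v$ use
\[
[u]\oplus[v]\rev[u]\oplus[v\ominus s]\oplus s\rev[u\oplus(v\ominus s)]\oplus s\rev[u\oplus v].
\]
\item $g\rev[\n{val}(g)]$ for each abbreviation $g\rev s\oplus s'$ of the two implementations, in the order of their introduction. Use
\[
g\rev s\oplus s'\rev[\n{val}(s)]\oplus[\n{val}(s')]\rev[\n{val}(g)].
\]
\end{enumerate}
Now any pre- or post-set $u$ of a main transition can be converted into $[\n{val}(u)]$, or back, by at most $2k$ silent firings. Hence each main transition of the other implementation is a shortcut for at most $8k+1$ transitions already present. We add all of them. The final net is the same whichever implementation we started from.
\end{proof}

\begin{prop}[exchanges are local]\label{pr:exchange}
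For every $b$ there is $c$ such that $Z\der_c Z'$ whenever $Z$ and $Z'$ have width at most $b$ and are connected by a chain of exchanges of size at most $b$.
\end{prop}

\begin{proof}
Assume $b\ge2$. For each exchange $(D\otimes X,D\otimes Y)$ in the chain, choose an implementation $D'$ of $D$ of width at most $b$. Its main transitions keep their signals and its abbreviations have none. Then $D'\otimes X$ and $D'\otimes Y$ implement the two nets of the exchange and have width at most $2b$. Lemma~\ref{le:narrow} relates them. Lemma~\ref{le:impl} relates the two implementations chosen for each intermediate net, and relates $Z$ and $Z'$ to the implementations chosen for them. All the bounds depend only on $b$.
\end{proof}

\section{From Nets to Control Graphs}
\label{se:graphs}

We next show that the bounded part of a net can be replaced by its state space.

\begin{defi}[graphs over counters]
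Let $C$ be a finite set of places, called \emph{counters}, with a given initial marking and open status. An \emph{effect} is a triple $(u,a,v)$ with $u,v\in C^\oplus$ and $a\in\Lambda$. A \emph{graph over $C$} is a finite graph $G$ with an initial state, whose edges are labelled by effects. An edge with effect $(0,\tau,0)$ is \emph{idle}.

The net $N(G)$ has the places $C$ and one closed place for each state, with a token in the initial state. An edge from $q$ to $q'$ with effect $(u,a,v)$ gives the transition $q\oplus u\tr a q'\oplus v$.
\end{defi}

\begin{defi}[control graph]
For a set $C$ of places of $Z$, let $Z\setminus C$ be obtained by erasing these places, also from all pre- and post-sets. We call $C$ a \emph{counter set} if it contains all open places and $Z\setminus C$ is bounded.

In this case the \emph{control graph} $G(Z,C)$ has the reachable markings of $Z\setminus C$ as its states. It has an edge for each firing in $Z\setminus C$, whose effect is the restriction to $C$ of the transition fired.
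\end{defi}

Clearly $Z\sim N(G(Z,C))$. To derive this equivalence we use four kinds of exchange.

For any set $P$ of closed places, a net can be written as $D\otimes X$, where $X$ has the places $P$ and each transition uses its restriction to $P$ as its signal. An exchange on $P$ is then specified by a component $Y\approx X$ with the same signals. We call two closed places a \emph{bit} if together they initially hold one token, and every transition takes exactly one token from the pair and returns exactly one.

\begin{description}
\item[Sum.] Given closed places $s,s'$, add a place whose initial marking and arc weights are the sums of theirs. It always holds the sum of their tokens, so it never disables a transition.

\item[Conjunction.] Given bits $\{s,\bar s\}$ and $\{s',\bar s'\}$, add a place which occurs in the initial marking, in a pre-set or in a post-set exactly when both $s$ and $s'$ do. It is marked exactly when both are marked, so again it never disables a transition.

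\item[Halving.] Replace a closed place $s$ by a bit $\{s_0,s_1\}$ and a \emph{residual} place $s'$. A content of $\beta+2n$ tokens, with $\beta\in\{0,1\}$, is represented by $s_\beta\oplus n\,s'$. A signal which takes $p$ tokens from $s$ and returns $p'$ is given, for each $\beta$, the transition
\[
s_\beta\oplus r\,s'\to s_{\beta'}\oplus r's',\qquad
r=\lceil(p-\beta)/2\rceil,\qquad \beta'+2r'=\beta+2r-p+p'.
\]
Since $n\ge r$ if and only if $\beta+2n\ge p$, the two components have isomorphic transition systems. Note that $r\le p$ and $r'\le p'$.

\item[Deletion.] Let $s$ be a closed, empty place such that every transition producing into $s$ also consumes from it. Then $s$ stays empty. Delete it together with the transitions consuming from it. In particular, isolated empty closed places can be deleted or added.
\end{description}

The size of each of these exchanges is bounded in terms of the arc weights on the places concerned and the initial number of tokens per place.

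\begin{prop}[deriving the control graph]\label{pr:graph}
For every $k$, the pairs $(Z,N(G(Z,C)))$, where $Z$ has width at most $k$ and $C$ is a counter set, form a finitely derivable set.
\end{prop}

\begin{proof}
Both nets have width at most $k+1$. By Proposition~\ref{pr:exchange} it suffices to connect them by exchanges whose size is bounded in terms of $k$. Adding an isolated place if necessary, assume that some place lies outside $C$.

Choose $e\ge1$ such that no place of $Z\setminus C$ ever holds $2^e$ tokens. Halve each place outside $C$, then halve its residual, and so on, $e$ times in all. Each such place is now represented by $e$ bits and one residual. In every pre-set, and in every post-set, the residuals have total weight at most $k$.

Let $Q$ be the set of valuations of all the bits. Every transition consumes one valuation and produces one. An \emph{indicator} of $P\subseteq Q$ is a place which occurs, with weight one, in the initial marking, in a pre-set or in a post-set exactly when the corresponding valuation lies in $P$. The places of the bits are indicators. The sum of the indicators of two disjoint sets is an indicator of their union. Indicators of complementary sets form a bit, and conjunction gives an indicator of an intersection.

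By induction on the number of bits considered, we can therefore add indicators until every non-empty subset of $Q$ has one. The same net is obtained, by sums alone, from the net which has the indicators of singletons in place of the bits. Since exchanges are reversible, we may replace the bits by one place for each valuation.

Finally, let $P$ consist of the residuals and of those valuations which, with empty residuals, do not represent a reachable marking of $Z\setminus C$. Initially $P$ is empty of tokens. A transition which consumes nothing from $P$ represents a firing of $Z\setminus C$ from a reachable marking. Its target is reachable, so by the choice of $e$ it produces nothing in $P$.

Enumerate $P$ and add its successive partial sums. Their arc weights are at most $k+1$. The last sum satisfies the condition for deletion, and deleting it removes all transitions which consume from $P$. The remaining places of $P$ and the partial sums are then isolated, and we delete them. What is left is $N(G(Z,C))$.
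\end{proof}

\begin{lem}[merging states]\label{le:merge}
Let $G$ have an idle edge from $q$ to $q'\ne q$. Assume that it is the only edge leaving $q$, or that there is also an idle edge from $q'$ to $q$. Let $G'$ be obtained by deleting these one or two edges and identifying $q$ with $q'$. Then $N(G)\der_c N(G')$, where $c$ depends only on the width of $N(G)$.
\end{lem}

\begin{proof}
Write $N(G)=D\otimes X$, where $X$ has the places $q,q'$ and the one or two idle edges as its silent transitions. All other transitions use their restriction to $\{q,q'\}$ as their signal. Let $Y$ be obtained from $X$ by dropping the silent transitions and identifying the two places.

Relate each marking of $X$ to the marking of $Y$ with the same number of tokens. This is a weak bisimulation, since $X$ can silently move a token to whichever place a signal needs. In the first case only $q'$ is ever needed. As $D\otimes Y=N(G')$, Proposition~\ref{pr:exchange} applies.
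\end{proof}

\section{Completeness of Local Rules}
\label{se:complete}

\subsection{A High Level View on the Completeness Results}

\begin{thm}[finite basis for bounded nets]\label{th:basis}
For every $k$ there is a finite set of behaviour-preserving rules with the following property. Two bounded closed nets of width at most $k$ are weakly bisimilar if and only if these rules transform one into the other.
\end{thm}

The dependence on $k$ and $\Lambda$ cannot be avoided, as a transition can be removed only by a rule in which it occurs. The theorem is a special case of a result on open and unbounded nets.

\begin{defi}[$d$-counter net]
A net is a \emph{$d$-counter net} if it has a counter set of at most $d$ places, none of which is adjacent to a silent transition.
\end{defi}

The $0$-counter nets are the bounded closed nets. Every $d$-dimensional vector addition system with states and visible labels is a $d$-counter net, and any of its counters may be open.

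\begin{thm}[the power of finitely many rules]\label{th:higman}
Let $E$ be a set of pairs of $d$-counter nets of width at most $k$. Then $E$ is finitely derivable if and only if it is contained in a recursively enumerable set of pairs of weakly bisimilar nets.
\end{thm}

\begin{cor}[finite bases and decidability]\label{co:dec}
Let $\mathcal C$ be a decidable class of $d$-counter nets of width at most $k$. The weakly bisimilar pairs of nets in $\mathcal C$ form a finitely derivable set if and only if weak bisimilarity is decidable on $\mathcal C$.
\end{cor}

All three statements will be deduced from the next one, in which silent transitions may touch the counters.

\begin{prop}[enumerable sets of strong equivalences]\label{pr:strong}
Let $E$ be a recursively enumerable set of pairs of strongly bisimilar nets of width at most $k$, each of which has a counter set of at most $d$ places. Then $E$ is finitely derivable.
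\end{prop}

The idea is to construct components $U^0\approx U^1$ and, for the $i$-th pair in $E$, a host $D_i$ such that $D_i\otimes U^0$ and $D_i\otimes U^1$ reduce to the two nets of the pair. The host is the same on both sides, so it must not know the current control state. That state is hidden in the component, in the distribution of a fixed number of tokens among finitely many colours. The host makes the component inspect all these tokens, again and again, without learning their colours. This allows the component to compute exactly with the hidden data.

\subsection{A Universal Pair of Components}

We begin the proof of Proposition~\ref{pr:strong} with some reductions. For each enumerated net we can find a counter set and compute the control graph, by exploring $Z\setminus C$ for all candidate sets $C$ in parallel. By Proposition~\ref{pr:graph} we may pass to the nets of these graphs. After adding isolated counters and renaming, all graphs are over the same set $C$ of $d$ counters.

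There are finitely many possibilities for the open status of $C$ and for its initial markings $m_0,m_1$ in the two members of a pair. By splitting $E$ into finitely many enumerable parts we may assume that these data are fixed, and that $E$ is not empty. Note that $m_0$ and $m_1$ agree on the open places.

We thus have a computable list $(G_i^0,G_i^1)_{i\in\mathbb N}$ of pairs of graphs, in which every state is reachable from the initial one. Let $G_i$ be their disjoint union. We number its states $0,\dots,n_i$, so that $b\in\{0,1\}$ is the initial state of $G_i^b$. Writing $(q,m)$ for the marking $q\oplus m$ of $N(G_i)$, we have
\begin{equation}\label{eq:hyp}
(0,m_0)\sim(1,m_1)\quad\text{in }N(G_i)\text{, for every }i.
\end{equation}

Let $\Theta$ be the finite set of effects $(u,a,v)$ with $|u|,|v|\le k$. Let $F_i(q)\subseteq\Theta$ be the set of effects of the edges leaving $q$. For $\theta\in F_i(q)$ and $0\le j\le n_i$, put $\n{next}_i(q,\theta,j)=j$ if there is a $\theta$-edge from $q$ to $j$. Otherwise let $\n{next}_i(q,\theta,j)$ be the least target of a $\theta$-edge from $q$. As $j$ varies, this ranges over exactly the $\theta$-successors of $q$.

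\subsubsection*{The inner machine}

The \emph{inner machine} is a deterministic register machine. Each of its steps depends on the location and on the set of non-zero registers. It sets a new location and either increments a register, decrements a non-zero register, or changes no register.

Among its registers are $\n{idx},\n{cur},\n{sel},\n{co}$. Among its locations are $\n{start}_0$, $\n{start}_1$, a location $\n{go}_\theta$ for each $\theta\in\Theta$, and a location $\n{rdy}_F$ for each $F\subseteq\Theta$. At $\n{rdy}_F$ a step changes nothing. Let $R_i(q,j)$ be the configuration with location $\n{rdy}_{F_i(q)}$ and
\[
\n{idx}=i,\qquad\n{cur}=q,\qquad\n{sel}=j,\qquad\n{co}=n_i-j,
\]
all other registers being zero. Since the list of graphs is computable, we can program the machine as follows.
\begin{itemize}
\item[(I1)] From $\n{start}_b$, with $\n{idx}=i$ and the other registers zero, it reaches $R_i(b,0)$.
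\item[(I2)] From $R_i(q,j)$ with the location changed to $\n{go}_\theta$, where $\theta\in F_i(q)$, it reaches $R_i(\n{next}_i(q,\theta,j),0)$.
\end{itemize}
For each $i$ these are finitely many finite computations. Let $T(i)\ge1$ be a computable bound on their lengths and on the sum of the registers throughout them.

The \emph{colours} are the registers of the inner machine and one further colour $\n{blank}$. We shall represent the registers by $T(i)$ coloured tokens. An increment of $\rho$ then \emph{recolours} a token from $\n{blank}$ to $\rho$, and a decrement recolours one from $\rho$ to $\n{blank}$.

\subsubsection*{The outer machine}

The \emph{outer machine} is a nondeterministic register machine, given as a finite graph of locations whose edges are \emph{instructions}. It has the usual instructions $\n{skip}$, $\n{inc}\,z$, $\n{dec}\,z$ and $\n{zero}\,z$, where a decrement requires $z>0$ and a zero test requires $z=0$.

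Two registers $\n A$ and $\n B$ may be tested for zero, but are changed only by special instructions. The instruction $\n{load}_\rho$ increments $\n A$, the instruction $\n{forth}$ transfers a unit from $\n A$ to $\n B$, and $\n{back}$ transfers one from $\n B$ to $\n A$. There are also instructions $\n{step}$ and $\n{commit}_a$, for $a\in\Lambda$, which change no register. The machine starts with all registers zero and runs the following program.
\begin{enumerate}
\item Choose $i$ by repeated increments, and compute $T(i)$.
\item Execute $\n{load}_{\n{idx}}$ exactly $i$ times and $\n{load}_{\n{blank}}$ exactly $T(i)-i$ times.
\item Repeat forever:
\begin{enumerate}
\item Do the following $T(i)$ times: execute $\n{forth}$ until $\n{zero}\,\n A$ succeeds, execute $\n{step}$, and execute $\n{back}$ until $\n{zero}\,\n B$ succeeds.
\item At a location $\n{wait}$, execute $\n{commit}_a$ for some $a\in\Lambda$.
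\end{enumerate}
\end{enumerate}
All commits lead to the same location, and we arrange that the registers have the same values at each visit to $\n{wait}$. Once $i$ is chosen, the machine never blocks, is deterministic apart from the choice of $a$, and visits finitely many configurations.

\subsubsection*{The components}

The signals of the component $U$ are the instructions of the outer machine. Its places are:
\begin{itemize}
\item the counters $C$, with their given open status, all other places being closed;
\item the locations of the outer machine, and its registers other than $\n A$ and $\n B$;
\item places $\n A_\rho$ and $\n B_\rho$ for each colour $\rho$;
\item a place $\langle l,K\rangle$ for each inner location $l$ and each set $K$ of colours;
\item a place $\n{chaos}$.
\end{itemize}
The \emph{places of} an outer register $z$ are all the $\n A_\rho$ if $z=\n A$, all the $\n B_\rho$ if $z=\n B$, and $z$ itself otherwise.

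An instruction from $o$ to $o'$ gives transitions which carry it as their signal, move a token from $o$ to $o'$, and in addition act as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\n{skip},\ \n{zero}\,z & 0\to0\\
\n{inc}\,z & 0\to z\\
\n{dec}\,z & z\to0\\
\n{load}_\rho & 0\to\n A_\rho\\
\n{forth} & \langle l,K\rangle\oplus\n A_\rho\to\langle l,K\cup\{\rho\}\rangle\oplus\n B_\rho & \text{for all }l,K,\rho\\
\n{back} & \n B_\rho\to\n A_\rho & \text{for all }\rho\\
\n{step} & \langle l,K\rangle\oplus\n B_\rho\to\langle l',\emptyset\rangle\oplus\n B_{\rho'} & \text{for all }l,K\\
\n{commit}_a & \langle\n{rdy}_F,\emptyset\rangle\oplus u\to\langle\n{go}_\theta,\emptyset\rangle\oplus v & \text{for all }F\text{ and }\theta=(u,a,v)\in F
\end{array}
\]
In the line for $\n{step}$, consider the step of the inner machine at $l$ when exactly the registers in $K$ are non-zero. It goes to $l'$ and recolours $\rho$ to $\rho'$. If it changes no register, then $\n B_\rho$ and $\n B_{\rho'}$ are omitted. Note that $\n{commit}_\tau$ is a signal, and hence visible in $U$.

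There are three further groups of transitions.
\begin{itemize}
\item The silent \emph{selector} transitions are $\n{wait}\oplus\n A_{\n{sel}}\rev\n{wait}\oplus\n A_{\n{co}}$.
\item For each instruction $\gamma=\n{zero}\,z$ leaving $o$ and each place $s$ of $z$, there is an \emph{escape} $o\oplus s\tr\gamma\n{chaos}$.
\item There are transitions $\n{chaos}\tr\tau0$ and $\n{chaos}\rev\n{chaos}\oplus s$, for every place $s$ of $U$.
\end{itemize}
Thus from a marking which contains $\n{chaos}$, every marking is silently reachable.

For $b\in\{0,1\}$, let $U^b$ be this net with the initial marking consisting of the initial outer location, $\langle\n{start}_b,\emptyset\rangle$ and $m_b$. The two components have the same interface.

\subsection{Proofs of the Completeness Results}

A firing sequence of $U^b$, or of $U^b\setminus C$, is \emph{honest} if its signals form a run of the outer machine. A marking \emph{displays} a configuration of the inner machine with location $l$ if $\langle l,\emptyset\rangle$ is marked, the places of $\n B$ are empty, and the places of $\n A$ hold $T(i)$ tokens whose colours give the values of the registers.

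The \emph{current state} of an honest sequence is initially $b$. A commit with effect $\theta$, fired when $\n A_{\n{sel}}$ holds $j$ tokens, changes it from $q$ to $\n{next}_i(q,\theta,j)$. Item~(3) below shows that this is well defined.

\begin{lem}[honest sequences]\label{le:honest}
After an honest sequence the following hold.
\begin{enumerate}
\item The place $\n{chaos}$ is empty, exactly one place $\langle l,K\rangle$ is marked, and the marking records the configuration of the outer machine. That is, its location is marked, and the value of each register is the number of tokens in its places.
\item If the outer machine can execute an instruction $\gamma$ other than a commit, then some $\gamma$-transition is enabled. If a $\gamma$-transition is enabled but the machine cannot execute $\gamma$, then $\gamma$ is a zero test of a positive register.
\item At $\n{wait}$ the marking displays $R_i(q,j)$, where $q$ is the current state. On arrival $j=0$, and the selector transitions move between consecutive values of $j$ in $\{0,\dots,n_i\}$.
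\end{enumerate}
\end{lem}

\begin{proof}
Item~(1) follows by induction. The transitions in the table change the token counts as their instructions change the registers, and the selector transitions preserve these counts. An escape is not enabled when the tested register is zero. This also gives~(2), except for the claim that $\n{step}$ is enabled when it is due.

Suppose that an iteration of loop~3(a) starts with a marking which displays a configuration of one of the computations in (I1) and (I2). When $\n{step}$ is due, $\n A$ is zero. So all $T(i)$ tokens have passed through $\n{forth}$, in some order, and $K$ is exactly the set of colours present.

A token of the colour to be changed is available. For a decrement this holds because the register is non-zero, and for an increment it holds by the choice of $T(i)$. Hence $\n{step}$ is enabled, and once $\n B$ is zero the marking displays the next configuration. After $T(i)$ iterations it displays the final configuration of the computation. Item~(3) now follows from (I1) and (I2), by induction on the number of commits.
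\end{proof}

\begin{lem}[the universal equivalence]\label{le:universal}
$U^0\approx U^1$.
\end{lem}

\begin{proof}
Let $\mathcal R$ contain all pairs $(\mu,\mu)$, and all pairs $(\mu_0,\mu_1)$ with the following two properties. Firstly, $\mu_0$ and $\mu_1$ are reached in $U^0$ and $U^1$ by honest sequences with the same signals. Secondly, if $q_0,q_1$ are the current states of these sequences, then
\begin{equation}\label{eq:inv}
(q_0,\mu_0|_C)\sim(q_1,\mu_1|_C)\quad\text{in }N(G_i).
\end{equation}
Here $i$ is the index chosen by the outer machine. If the choice is not yet complete, we require~\eqref{eq:inv} for every $i$. By~\eqref{eq:hyp}, the initial markings are related.

We show that $\mathcal R$ is a weak bisimulation. Identical markings copy each other's moves. For a pair of the second kind it suffices, by symmetry, to consider a move $\mu_0\to\mu_0'$.
\begin{itemize}
\item \emph{A silent move} is a selector move. It is answered by staying idle.

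\item \emph{An event $+_s$ or $-_s$} is answered by the same event. In $N(G_i)$ such events are deterministic and do not change the state. So by~\eqref{eq:inv} the answer is enabled, and~\eqref{eq:inv} is preserved.

\item \emph{A signal which the outer machine cannot execute} is a zero test of a positive register, by Lemma~\ref{le:honest}(2). By Lemma~\ref{le:honest}(1), this register is positive in $\mu_1$ too. We answer with an escape carrying the same signal, and then move silently to $\mu_0'$. This covers both the ordinary transition for the test and its escapes.

\item \emph{Any other signal which is not a commit} is answered by the same signal, using Lemma~\ref{le:honest}(2). The current states and the counters are unchanged.

\item \emph{A signal $\n{commit}_a$} changes $(q_0,\mu_0|_C)$ by an $a$-move of $N(G_i)$, by Lemma~\ref{le:honest}(3). By~\eqref{eq:inv} there is a matching move from $(q_1,\mu_1|_C)$, along an edge to some $q_1'$ with an effect $\theta$ labelled $a$. We silently put exactly $q_1'$ tokens in $\n A_{\n{sel}}$ and commit with effect $\theta$. Since $\n{next}_i(q_1,\theta,q_1')=q_1'$, condition~\eqref{eq:inv} holds again.\qedhere
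\end{itemize}
\end{proof}

We now define the host $D_i$. It has one closed place for each configuration of the outer machine which occurs in the runs choosing $i$, with a token in the initial configuration. It has one transition for each move of these runs, whose signal is the instruction executed. The label is $a$ for $\n{commit}_a$, and $\tau$ for all other instructions.

\begin{lem}[driving the components]\label{le:drive}
There is $c$ such that $D_i\otimes U^b\der_c N(G_i^b)$ for all $i$ and $b$.
\end{lem}

\begin{proof}
Let $Z=D_i\otimes U^b$. Its width is bounded independently of $i$. The host permits only honest sequences, even when the counters are erased. By Lemma~\ref{le:honest}(1), $Z\setminus C$ is bounded. So Proposition~\ref{pr:graph} transforms $Z$ into $N(H)$, where $H=G(Z,C)$.

Write $w(q,j)$ for the state of $H$ which is at $\n{wait}$ and displays $R_i(q,j)$. Call the other states \emph{busy}. By Lemma~\ref{le:honest}(2), every busy state has an outgoing edge. All such edges are idle, and each advances the host towards $\n{wait}$, so there is no cycle of busy states. By Lemma~\ref{le:honest}(3), all paths from a given busy state first leave the busy states at the same state $w(q,0)$, where $q$ is the current state.

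As long as busy states remain, one of them has no busy successor. It then has a single outgoing edge, which is idle, and we merge it into the target by Lemma~\ref{le:merge}. This preserves the properties just listed.

We are left with the states $w(q,j)$, for $q$ in $G_i^b$ and $0\le j\le n_i$, the initial one being $w(b,0)$. There are idle edges in both directions between $w(q,j)$ and $w(q,j+1)$. For each $\theta\in F_i(q)$ there is also an edge
\[
w(q,j)\tr\theta w(\n{next}_i(q,\theta,j),0).
\]
For each $q$, merge all the states $w(q,j)$ by Lemma~\ref{le:merge}. The result is $G_i^b$ up to idle loops, which are shortcuts. All the rules used have size bounded independently of $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:strong}]
By Lemma~\ref{le:universal}, the pairs $(D_i\otimes U^0,D_i\otimes U^1)$ are exchanges. Their size is bounded and their hosts have width one. By Lemmas~\ref{le:narrow} and~\ref{le:drive}, there is a single $c$ such that, for all $i$,
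\[
N(G_i^0)\der_c D_i\otimes U^0\der_c D_i\otimes U^1\der_c N(G_i^1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higman}]
The pairs derivable from a finite set of behaviour-preserving rules are recursively enumerable, and they are weakly bisimilar by Proposition~\ref{pr:sound}. This proves one direction.

For the other, being a $d$-counter net of width at most $k$ is semi-decidable. We may therefore assume that $E$ itself is a recursively enumerable set of weakly bisimilar pairs. By Proposition~\ref{pr:graph} we pass to control graphs, in which all silent edges are now idle.

We \emph{saturate} each graph. That is, we add an idle loop at every state, and a $\theta$-edge from $q$ to $q'$ whenever there is a path from $q$ to $q'$ consisting of one $\theta$-edge and any number of idle edges. This can be done by shortcuts for at most two edges at a time.

We claim that $\approx$ is a strong bisimulation between the saturated nets. For transitions this is clear, since a weak answer is a single edge of the saturated graph. Let $\mu\approx\nu$, and let an event $\epsilon$ lead from $\mu$ to $\mu'$. Idle edges do not touch the counters, so they commute with $\epsilon$. The weak answer of $\nu$ thus shows that $\epsilon$ leads from $\nu$ to some $\nu'$ with $\nu'\Rightarrow\nu''\approx\mu'$. Symmetrically, $\mu'\Rightarrow\mu''\approx\nu'$. Hence $\mu'\approx\nu'$ by~\eqref{eq:sandwich}, which proves the claim.

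The saturated pairs form a recursively enumerable set to which Proposition~\ref{pr:strong} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis} and Corollary~\ref{co:dec}]
The weakly bisimilar pairs of bounded closed nets are recursively enumerable, as one can explore and compare their state spaces. So Theorem~\ref{th:basis} follows from the case $d=0$ of Theorem~\ref{th:higman} and from Proposition~\ref{pr:sound}.

By the saturation argument above, weak bisimilarity of $d$-counter nets reduces to strong bisimilarity of effective, finitely branching transition systems. Its complement is therefore semi-decidable. Hence on $\mathcal C$ it is recursively enumerable if and only if it is decidable, and Theorem~\ref{th:higman} gives the corollary.
\end{proof}

\subsection{Some Consequences}

Strong bisimilarity is decidable for one-counter processes~\cite{Jan00}, and undecidable for nets of a fixed small width which simulate two-counter machines~\cite{Jan95}. By saturation and Corollary~\ref{co:dec}, closed $1$-counter nets of any fixed width have a finite complete set of rules. Closed $2$-counter nets of sufficiently large width have none.

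Even for the latter, local rules are as strong as any effective proof method. For instance, weak bisimilarity of two given $d$-counter nets is a $\Pi^0_1$ statement. If ZFC is consistent, then it proves only true statements of this form. So for fixed $d$ and $k$, one finite set of rules derives every equivalence which is provable in ZFC.

Finally, consider a workflow net with sink place $o$. Call it \emph{sound} if the marking $o$ can be reached from every reachable marking. Sound workflow nets are bounded. Make all its transitions silent, and add $o\tr{\n{done}}0$ and $o\oplus s\tr{\n{error}}o\oplus s$ for every place $s$. The original net is sound exactly when the new one is weakly bisimilar to the net which performs $\n{done}$ once. By Theorem~\ref{th:basis}, for each width there is a finite set of rules which reduces precisely the sound nets to this trivial net. No free-choice assumption is needed.

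\section{The Limits of Finitary Rules}
\label{se:finitary}

Theorem~\ref{th:basis} concerns finite-state systems, but its proof uses rules whose closed places are unbounded in a general environment. We show that this is necessary.

\begin{defi}[finitary rule]
A rule is \emph{finitary} if, in each of its sides, the reachable markings have finitely many restrictions to the places which are not fully open.
\end{defi}

Fix a visible label $a$. Let $\n{Cyc}_p$ be the closed net consisting of a cycle of $p$ transitions labelled $a$, with one token. All these nets are strongly bisimilar.

\begin{thm}[finitary rules are incomplete]\label{th:finitary}
Given a finite set of finitary behaviour-preserving rules, for all sufficiently large primes $p$ these rules do not transform $\n{Cyc}_1$ into $\n{Cyc}_p$.
\end{thm}

\begin{proof}
A \emph{$p$-witness} of a closed net is a firing sequence from a reachable marking $\mu$ to a marking $\mu'\ge\mu$, in which the number of labels $a$ is not divisible by $p$. The net $\n{Cyc}_1$ has a $p$-witness and $\n{Cyc}_p$ has none. It suffices to show that each rule $(L,R)$ preserves the existence of a $p$-witness when $p$ is a large enough prime.

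Write markings of $L$ as $(u,l)$ and markings of $R$ as $(v,r)$, where $u,v$ lie on the fully open places. We consider only reachable markings, so $l$ and $r$ range over finite sets, while $u$ and $v$ are arbitrary. Suppose that the rule transforms $Z$ into $Z'$, and write $e$ for the part of a marking outside the occurrence. We need three facts about a pair $(u,l)\approx(v,r)$. They all use that, in a firing sequence, an event $+_s$ can be moved earlier and an event $-_s$ later.
\begin{enumerate}
\item We have $(u\oplus s,l)\approx(v\oplus s,r)$ for every fully open $s$. Indeed, answer $+_s$ on either side, move the answering event to the front, and apply~\eqref{eq:sandwich}.

\item We have $(v,r)\Rightarrow(u\oplus v',r')$ for some $(v',r')\approx(0,l)$. Indeed, answer the events which remove $u$, and postpone the removals.

\item A firing sequence of $Z$ from $(e,u,l)$ to $(e',u',l')$ is matched by a firing sequence of $Z'$, with the same visible labels, from $(e,v,r)$ to some $(e',v',r')$ with $(u',l')\approx(v',r')$. Indeed, a transition of $L$ is answered by $R$. A transition outside $L$ acts on $L$ as a block of removals followed by a block of additions. In the answer of $R$ these events can be made consecutive, and then replaced by the transition itself.
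\end{enumerate}
For each $l$, let $W_l$ be the set of markings $(v,r)\approx(0,l)$ in which $v$ is minimal for the given $r$. It is finite by Dickson's lemma. Let $p$ be a prime larger than every $|W_l|$.

Let $\sigma$ be a $p$-witness of $Z$, from $(e,u,l)$ to $(e',u',l')\ge(e,u,l)$. Since $\sigma$ can be repeated and the rule is finitary, $l'=l$. By (3) and (2), $Z'$ reaches a marking which covers $(e,u\oplus v,r)$ for some $(v,r)\in W_l$.

For any $(v,r)\in W_l$, fact (1) gives $(u,l)\approx(u\oplus v,r)$. By (3) and (2), $Z'$ has a sequence with the visible labels of $\sigma$ from $(e,u\oplus v,r)$ to a marking which covers $(e',u'\oplus v',r')$, for some $(v',r')\in W_l$. This marking also covers $(e,u\oplus v',r')$.

We iterate the map $(v,r)\mapsto(v',r')$ until it enters a cycle, of length $n\le|W_l|<p$, say through $(\bar v,\bar r)$. By monotonicity of firing, $Z'$ reaches a marking $\mu\ge(e,u\oplus\bar v,\bar r)$. There is also a sequence from $(e,u\oplus\bar v,\bar r)$ to a marking which covers it, with $n$ times as many labels $a$ as $\sigma$. Fired from $\mu$, this is a $p$-witness of $Z'$.
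\end{proof}

\section{Conclusions and Related Work}
\label{se:conclusion}

We have shown that the behaviour-preserving reconfigurations of~\cite{BCEHK} form a complete proof method for weak bisimilarity of bounded nets, with finitely many rules for each alphabet and width. For $d$-counter nets, the only limit on what finitely many rules can derive is recursive enumerability. To our knowledge, no finite complete set of local rules was previously known for arbitrary bounded nets.

Net reductions were studied systematically by Berthelot~\cite{Ber}, and the sums and conjunctions of Section~\ref{se:graphs} are instances of the classical idea of a redundant place. Complete sets of rules are known for well-formed free-choice nets~\cite{DE} and for sound free-choice workflow nets~\cite{EH}. Those rules decrease the size of the net and give polynomial algorithms, which ours do not. Schnoebelen and Sidorova~\cite{SS} study reductions compatible with bisimilarity, based on structural equivalences of places. Gorrieri~\cite{Gor} gives a sound but incomplete axiomatisation of structure-preserving bisimilarity for a process algebra of finite nets.

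For finite-state processes, Milner's complete axiomatisation of observational congruence~\cite{Mil} uses a conditional rule for unique fixed points. Redko~\cite{Red} and Conway~\cite{Con} showed that regular expressions have no finite equational basis, and Sewell~\cite{Sew} proved corresponding results for bisimilarity. The use of cycles of prime length in Theorem~\ref{th:finitary} comes from this line of work.

The closest positive result is that of Piedeleu and Zanasi~\cite{PZ}, who finitely axiomatise language equivalence of automata in a calculus of string diagrams with additional generators. R\'o\.zowski, Piedeleu, Silva and Zanasi~\cite{RPSZ} give a complete diagrammatic inference system for the behavioural distance of finite sequential processes. Our setting differs in covering concurrency, silent moves and counters. Moreover, it uses no additional generators: both sides of every rule are ordinary open nets with their usual semantics.

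Theorem~\ref{th:higman} is modelled on Higman's theorem~\cite{Hig} that finitely generated, recursively presented groups embed in finitely presented ones. Bergstra and Tucker~\cite{BT} give analogous results for data types with hidden operations. The additional difficulty here is that the machine which enumerates the equivalences has to be built from nets, and every rule must remain valid in contexts which make that machine run incorrectly.

For this we rely on known devices. Answering a false zero test by making the two markings equal is due to Jan\v car~\cite{Jan95}, and letting the answering player choose values silently is familiar from Defender's forcing~\cite{JS}. Certifying the absence of tokens by moving a known number of others goes back to Lipton~\cite{Lip}. Abbreviations and shortcuts are analogues of Tietze transformations.

Several questions remain open. Our rules are large and our derivations pass through the state space, so the results concern what can be derived and not how efficiently. A short, readable basis would be of interest. The locks in Lemma~\ref{le:narrow} reduce concurrency, so the proof does not apply to the step bisimilarities of~\cite{BCEHK}. Finally, we do not know whether Theorem~\ref{th:higman} holds without a bound on the number of counters, or when silent transitions may change them. The latter case includes open nets which communicate with their environment through silent transitions.

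\end{document}
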